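# Sharp stability for t-intersecting families of set partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Wong determined, for n ≥ n₀(t), the largest t-intersecting families of partitions of [n] that are not contained in a star. We determine the exact trade-off between the size of a t-intersecting family and its distance from the nearest star, for every distance up to that of the first Frankl family. The result holds in the whole range of (n,t) in which stars are extremal, provided that n−t exceeds an absolute constant. We also find, for every t, the exact threshold n₀(t) in the Ku–Wong theorem, including its uniqueness statement.

## 1. Introduction

A family of partitions of $[n]$ is *$t$-intersecting* if any two members, equal or not, have at least $t$ common blocks. Throughout, $t\ge1$ and $m=n-t\ge5$. Let $B_k$ be the Bell number, and let $b_k$ be the number of partitions of $[k]$ without singletons.

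For a partition $P$ put $\sigma(P)=\{x:\{x\}\in P\}$. The *star* of a $t$-set $T$ is $\mathcal S_T=\{P:T\subseteq\sigma(P)\}$, and has size $B_m$. Put
$$\mathcal A[T]=\mathcal A\cap\mathcal S_T,\qquad \Delta(\mathcal A)=\max_{|T|=t}|\mathcal A[T]|,\qquad \gamma(\mathcal A)=|\mathcal A|-\Delta(\mathcal A).$$
The *diversity* $\gamma(\mathcal A)$ is the least number of members whose deletion leaves a subfamily of a star. We call $\mathcal A$ *non-trivial* if $\gamma(\mathcal A)\ge1$. A *copy* of a family is its image under a permutation of $[n]$.

### The extremal families

Let $\mathcal I_N$ be the family of the $N$ sets $S$ of positive integers with $\sum_{i\in S}2^{i-1}<N$. For $0\le N<2^m$ put
$$\Lambda(N)=\sum_{S\in\mathcal I_N}b_{m-|S|},\qquad \Gamma(N)=\sum_{S\in\mathcal I_N}b_{|S|+1},\qquad h(N)=B_m-\Lambda(N)+t\,\Gamma(N).$$
Let $T_0=[n]\setminus[m]$. For $0\le N\le2^{m-2}$, let $\mathcal L_N$ consist of all partitions $P$ such that $\sigma(P)$ belongs to
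$$\{T_0\cup X: X\subseteq[m],\ X\notin\mathcal I_N\}\ \cup\ \{[n]\setminus(S\cup\{a\}):S\in\mathcal I_N,\ a\in T_0\}.\tag{1}$$
This family is $t$-intersecting, has size $h(N)$ and has diversity $t\Gamma(N)$ (Lemma 8). Three cases are familiar.

* $\mathcal L_0$ is a star.
* $\mathcal H=\mathcal L_2$ is the Ku–Wong family. Its size is $B_m-b_m-b_{m-1}+t=B_m-B_{m-1}+t$, and its diversity is $t$.
* $\mathcal F=\mathcal L_{2^{m-2}}$ is the first Frankl family: at least $t+1$ of $t+2$ given points are singletons. Its size is $(t+2)B_{m-1}-(t+1)B_{m-2}$, and its diversity is $t(B_{m-1}-B_{m-2})$.

Stars can be largest only if $|\mathcal F|\le B_m$, that is,
$$(t+2)B_{m-1}-(t+1)B_{m-2}\le B_m.\tag{E}$$
Theorem 3 implies that (E) is also sufficient. So (E) is exactly the Erdős–Ko–Rado range. Asymptotically it says $n\ge(1+o(1))\,t\ln t$.

### Previous results

Ku and Renshaw [12] proved that stars are largest when $t=1$, and when $n$ is large in terms of $t$. Kupavskii [14] proved this for $n\ge Ct\log^2t$. Ku and Wong [13] proved that, for $n$ beyond an unspecified $n_0(t)$, the largest non-trivial families are exactly the copies of $\mathcal H$.

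A preprint of Blinovsky [5] states formulas, for all $n$ and $t$, for the maximum sizes of $t$-intersecting and of non-trivial $t$-intersecting families. In the Erdős–Ko–Rado range, the latter is given as the larger of two sizes of the form $|\mathcal L_{2^k}|$. These statements do not classify the extremal families and do not treat larger diversity. We do not use them.

For uniform set systems, bounds in terms of degree or diversity are due to Frankl [8], Kupavskii and Zakharov [15], and Ellis, Keller and Lifshitz [6], among others. For permutations, Inozemtsev and Kupavskii [10] proved such a theorem when $t=1$, and Wen and Lv [17] proved a Hilton–Milner theorem for $n\ge400t$. We know of no earlier exact size–diversity theorem for set partitions, even for $t=1$.

### New results

**Theorem 1.** There is an absolute constant $m_0$ such that the following holds whenever $m\ge m_0$ and (E) holds.

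(a) If $\mathcal A$ is $t$-intersecting and $|\mathcal A|>|\mathcal F|$, then there are a $t$-set $T$ and an integer $0\le N<2^{m-3}$ with
$$|\mathcal A[T]|\le B_m-\Lambda(N),\qquad|\mathcal A\setminus\mathcal S_T|\le t\,\Gamma(N).\tag{2}$$

(b) For every $g$ with $0\le g\le t(B_{m-1}-B_{m-2})$, the maximum size of a $t$-intersecting family of diversity at least $g$ is exactly
$$\max\{h(N):0\le N\le2^{m-2},\ t\,\Gamma(N)\ge g\}.$$

The Ku–Wong problem is the case $g=1$. Since (E) implies $t<m$, the condition $m\ge m_0$ excludes only finitely many pairs $(n,t)$ in total. For $g$ beyond the range in (b), part (a) still gives $|\mathcal A|\le|\mathcal F|$, but we do not determine the maximum there.

**Corollary 2.** Suppose $m\ge m_0$ and (E) holds, and let $\mathcal A$ be $t$-intersecting.

(i) If $1\le k\le m-2$ and $\gamma(\mathcal A)\ge t(B_{k+1}-B_k)$, then $|\mathcal A|\le\max\{|\mathcal L_{2^k}|,|\mathcal F|\}$.

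(ii) If $\gamma(\mathcal A)>t$, then $|\mathcal A|\le\max\{B_m-b_m-2b_{m-1}+2t,\ |\mathcal F|\}$.

Both bounds are attained.

For $g=1$ we need no large constant, and we find all extremal families.

**Theorem 3.** Let $m\ge5$. If (E) holds, every largest non-trivial $t$-intersecting family is a copy of $\mathcal H$ or of $\mathcal F$. For arbitrary $t$, the conclusion of the Ku–Wong theorem (bound and uniqueness) holds if and only if
$$B_m+(t+1)B_{m-2}+t>(t+3)B_{m-1}.\tag{3}$$

Thus the optimal threshold satisfies $n_0(t)\sim t\ln t$; for example, $n_0(2)=9$ and $n_0(3)=13$. In view of [5], what we claim as new in Theorem 3 is the classification, not the value of the maximum.

The main step towards Theorem 1 is a weighted cross-intersection inequality (Proposition 10). It proves (2) whenever $|\mathcal A[T]|\ge\frac32B_{m-1}$. It follows that no family larger than $\mathcal F$ has $\frac32B_{m-1}\le\Delta<\frac52B_{m-1}$. We then show that fully compressed families lie above this gap, and that no single compression can jump across it.

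## 2. Preliminaries

We write $X+x$ and $X-x$ for adding and removing a point. For $\mathcal G\subseteq2^{[n]}$ put $\Pi(\mathcal G)=\{P:\sigma(P)\in\mathcal G\}$, so that $|\Pi(\mathcal G)|=\sum_{G\in\mathcal G}b_{n-|G|}$.

### 2.1 Bell numbers

Let $D(j,k)=\sum_i\binom ki b_{j+i}$. This counts the partitions of a $(j+k)$-set in which $j$ given points are not singletons. We have $D(0,k)=B_k$ and $D(j+1,k)=D(j,k+1)-D(j,k)$. By Dobiński's formula, therefore,
$$D(j,k)=\mathbb E[(Z-1)^jZ^k],$$
where $Z$ is Poisson with mean 1. In particular $b_j+b_{j+1}=D(j,1)=B_j$.

The sequence $b_0,b_1,\dots$ begins $1,0,1,1,4,11$. Adding a new point to the block of 1 shows that
$$b_{j+1}\ge b_j\quad(j\ge1),\qquad\text{with equality only for }j=2.\tag{4}$$

Put $\beta_k=B_k/B_{k-1}$ and $\beta=\beta_m$. It is classical that $\beta_k\sim k/\ln k$. We also use the inequalities $B_k^2\le B_{k-1}B_{k+1}\le(1+1/k)B_k^2$ from [3, 4]. They say that $\beta_k$ is non-decreasing and $\beta_k/k$ is non-increasing. Since $\beta_4=3$,
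$$3\le\beta_k\le\tfrac34k,\qquad\beta_{k+1}\le\beta_k+\tfrac34\qquad(k\ge4).\tag{5}$$

**Lemma 4.** Let $j\ge2$. The ratio $D(j+1,k)/D(j,k)$ is at least $\beta_{j+k}-1$ for $k\ge0$, and at least $\beta_{j+k+1}-1$ for $k\ge1$.

*Proof.* For $k=0$ the ratio is $B_j/b_j-1$, and $b_j\le B_{j-1}$. For $k\ge1$, reweight the law of $Z$ by $Z^{j+k}$. Under the new law, $Z\ge1$ and $Z-1$ has mean $\beta_{j+k+1}-1$. Apply Chebyshev's correlation inequality to the increasing functions $Z-1$ and $(1-1/Z)^j$. ∎

**Lemma 5.** If (E) holds, then $t<\beta-\frac34$. Moreover, for $r\ge1$ with $2r+2\le m$,
$$(r+1)D(r+2,m-2r-2)>(t+r)D(r+1,m-2r-2).$$

*Proof.* Condition (E) says that
$$t+1\le\frac{B_m-B_{m-1}}{B_{m-1}-B_{m-2}}=\beta+\frac{\beta-\beta_{m-1}}{\beta_{m-1}-1}.$$
The last fraction equals $7/30$ for $m=5$ and $341/1924$ for $m=6$. For $m\ge7$ it is at most $\frac{\beta_{m-1}}{(m-1)(\beta_{m-1}-1)}<\frac14$. This proves the first claim.

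Let $\rho=D(r+2,m-2r-2)/D(r+1,m-2r-2)$. We need $(r+1)(\rho-1)>t-1$. If $m>2r+2$, then $m-r\ge4$, and Lemma 4 and (5) give
$$(r+1)(\rho-1)\ge(r+1)(\beta_{m-r}-2)\ge\beta_{m-r}-2+r\ge\beta-\tfrac74>t-1.$$
Otherwise put $k=r+1=m/2\ge3$. For $k=3,4$, the number $k(\rho-1)$ equals $9,7$ respectively, while $\beta\le6$. For $k\ge5$ it is at least $5(\beta_k-2)\ge2\beta_k-1\ge\beta-1$. ∎

### 2.2 Compressions

We use the following weighted form of the Kruskal–Katona theorem.

**Katona's theorem** ([11]; see also [16, Theorem 2.2]). If $\mathcal D$ is a finite downset and $f$ is a non-increasing real function, then
$$\sum_{S\in\mathcal D}f(|S|)\ge\sum_{S\in\mathcal I_{|\mathcal D|}}f(|S|).$$

The *shift* $C_{ij}$ of a set family replaces each member $G$ with $j\in G$, $i\notin G$ by $G-j+i$, unless that set is already a member. Shifts preserve the number of sets of each size, the property of being an upset, and $s$-intersection. Applied simultaneously to several families, they preserve cross $s$-intersection. Repeated shifts with $i<j$ lead to *shifted* families, which are closed under replacing a point by a smaller one. See [9] for these facts.

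The *split* $\mathrm{sp}_{ij}(P)$ makes $i$ a singleton if $i$ and $j$ lie in the same block of $P$, and otherwise leaves $P$ unchanged. The family $\mathrm{Sp}_{ij}(\mathcal A)$ is obtained by replacing each $P\in\mathcal A$ by $\mathrm{sp}_{ij}(P)$, unless that partition is already in $\mathcal A$. This preserves size and $t$-intersection [12, Proposition 3.2].

Call $\mathcal A$ *$Y$-compressed* if it is closed under $\mathrm{sp}_{ij}$ for all distinct $i,j\in Y$, and *compressed* if this holds for $Y=[n]$. Repeated splitting reaches such a family, since each change increases the total number of blocks.

We also use the theorem of [12] that, for $m\ge2$, a 1-intersecting family of partitions of an $m$-set has at most $B_{m-1}$ members.

**Lemma 6** (cf. [12]). Let $\mathcal A$ be $t$-intersecting and $Y$-compressed, and let $P,Q\in\mathcal A$. If all non-singleton blocks of $P$ lie in $Y$, then $|\sigma(P)\cap\sigma(Q)|\ge t$.

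*Proof.* In $P$, split once each non-singleton block shared with $Q$. The result lies in $\mathcal A$, and the only blocks it shares with $Q$ are the singletons from $\sigma(P)\cap\sigma(Q)$. ∎

**Lemma 7.** If $\mathcal A$ is $t$-intersecting and $|T|=t$, then $|\mathrm{Sp}_{ij}(\mathcal A)[T]|\le|\mathcal A[T]|+B_{m-1}$. If $i,j\notin T$, then $|\mathrm{Sp}_{ij}(\mathcal A)[T]|=|\mathcal A[T]|$.

*Proof.* Splitting destroys no singleton. Let $\mathcal M$ be the set of $P\in\mathcal A\setminus\mathcal S_T$ with $\mathrm{sp}_{ij}(P)\in\mathcal S_T$. It is empty unless $\{i,j\}$ meets $T$.

In any $P\in\mathcal M$, the points of $T\setminus\{i,j\}$ are singletons and $i,j$ share a block. That block is $\{i,j\}$ if $j\in T$. Hence $P$ is determined by its restriction to $[n]\setminus T$. Also $P$ has at most $t-1$ blocks inside $T$, so these restrictions form a 1-intersecting family. Thus $|\mathcal M|\le B_{m-1}$. ∎

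### 2.3 The families $\mathcal L_N$

**Lemma 8.**

(a) For $0\le N\le2^{m-2}$, the family $\mathcal L_N$ is $t$-intersecting, $|\mathcal L_N|=h(N)$, and $\gamma(\mathcal L_N)=t\Gamma(N)$.

(b) If $2^k\le N\le2^{m-2}$, then $h(N)\le\max\{h(2^k),|\mathcal F|\}$. The inequality is strict if $N=2^l$ with $k<l<m-2$.

(c) If (E) holds and $m$ exceeds an absolute constant, then $h(N)\le|\mathcal F|$ for $2^{m-3}\le N\le2^{m-2}+2^{m-5}$.

*Proof.* (a) The family $\mathcal I_N$ is a downset in $2^{[m-2]}$. Two sets of the second kind in (1) share $m-1$, $m$, and at least $t-2$ points of $T_0$. Sets of different kinds share $t-1$ points of $T_0$ and the non-empty set $X\setminus S$. So $\mathcal L_N$ is $t$-intersecting, and its size is immediate from (1).

The family (1) is closed under replacing a point of $[m]$ by a missing point of $T_0$. Hence $|\mathcal L_N[T]|\le|\mathcal L_N[T-y+a]|$ for $y\in T\setminus T_0$ and $a\in T_0\setminus T$. So $\Delta(\mathcal L_N)$ is attained at $T_0$.

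(b) Put $\phi(i)=tb_{i+2}-b_{m-1-i}$ for $0\le i\le m-3$. By (4), $\phi$ is non-decreasing and $\phi(0)<\phi(1)$. So the averages $\mu_l=2^{-l}\sum_{S\subseteq[l]}\phi(|S|)$ strictly increase for $0\le l\le m-3$. For such $l$ and $0\le x\le2^l$,
$$h(2^l+x)-h(2^l)=\sum_{S\in\mathcal I_x}\phi(|S|)\le x\mu_l,$$
with equality for $x=2^l$. Here we used Harris's inequality: the average of an increasing function over a downset is at most its average over the cube.

Thus the maximum of $h$ on $[2^l,2^{l+1}]$ is attained at an endpoint. The differences $h(2^{l+1})-h(2^l)$ have the signs of the strictly increasing sequence $\mu_l$. Both claims follow.

(c) We have $2^{m-3}\mu_{m-3}=(t-1)D(2,m-3)\ge0$, which settles the case $N\le2^{m-2}$. For $x\le2^{m-5}$ we get, as above, $h(2^{m-2}+x)-|\mathcal F|\le x\mu_{m-5}$. Finally,
$$2^{m-5}\mu_{m-5}=tD(2,m-5)-D(4,m-5)<0,$$
because $D(4,m-5)/D(2,m-5)\ge(\beta_{m-3}-1)^2>\beta>t$ for large $m$. ∎

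### 2.4 An exchange lemma

This is the generating-set argument of Ahlswede and Khachatrian [1, 2]. Weighted versions appear in [5, 7].

Let $s\ge1$ and $c\in\{0,1\}$, and give $G\subseteq[v]$ the weight $b_{c+v-|G|}$. Let $\mathcal G\subseteq2^{[v]}$ be a non-empty shifted $s$-intersecting upset. Let $\ell$ be least such that membership in $\mathcal G$ depends only on the *trace* $G\cap[\ell]$. The sets with a given trace $E$ have total weight $W(\ell-|E|)$, where $W(j)=D(c+j,v-\ell)$. Put
$$\mathcal E_a=\{E\subseteq[\ell-1]:|E|=a,\ E\notin\mathcal G,\ E+\ell\in\mathcal G\},\qquad a^*=\ell+s-2-a.$$
By the minimality of $\ell$, some $\mathcal E_a$ is non-empty.

**Lemma 9.** Suppose $\mathcal E_a\neq\emptyset$ and one of the following holds.

(i) $a\ne a^*$, and either $c=1$ or $\mathcal E_{\ell-1}=\emptyset$.

(ii) $a=a^*=s+r$ with $r\ge1$ (so $\ell=s+2r+2$), and $(r+1)W(r+2)>(s+r)W(r+1)$.

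Then there is an $s$-intersecting family $\mathcal G'$ of larger weight. Moreover, every set in $\mathcal G\setminus\mathcal G'$ has trace $E+\ell$, where $E\in\mathcal E_d$ for some $d$ with $\mathcal E_{d^*}\ne\emptyset$.

*Proof.* Suppose $E\in\mathcal E_a$ and a trace $F\in\mathcal G$ satisfy $|E\cap F|<s$. Then $F=E'+\ell$ with $E'\subseteq[\ell-1]$, $|E\cap E'|=s-1$ and $E'\notin\mathcal G$. If some $x\in[\ell-1]$ lay outside $E\cup E'$, then $E+x\in\mathcal G$ would meet $F$ in only $s-1$ points. So $E\cup E'=[\ell-1]$, and $E'\in\mathcal E_{a^*}$.

(i) Add the traces in $\mathcal E_a$, and delete the traces $E'+\ell$ with $E'\in\mathcal E_{a^*}$. By the first paragraph, added traces $s$-intersect retained ones. They also $s$-intersect each other, because $E+\ell$ is retained for each added $E$. The weight changes by
$$\delta_a=|\mathcal E_a|W(\ell-a)-|\mathcal E_{a^*}|W(\ell-1-a^*).$$
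If $\mathcal E_{a^*}=\emptyset$, this is positive, since $c+\ell-a\ge2$. Otherwise
$$\delta_a+\delta_{a^*}=\sum_{d\in\{a,a^*\}}|\mathcal E_d|\bigl(W(\ell-d)-W(\ell-1-d)\bigr).$$
The two numbers $c+\ell-1-d$ are distinct and at least 1, so this sum is positive by (4). Hence one of the two exchanges increases the weight.

(ii) Some $x\in[\ell-1]$ is missed by at least a fraction $(r+1)/(s+2r+1)$ of $\mathcal E_a$. For each $E\in\mathcal E_a$, add the trace $E$ if $x\notin E$, and delete the trace $E+\ell$ if $x\in E$. As in (i), the result is $s$-intersecting. The weight increases by at least
$$\frac{|\mathcal E_a|}{s+2r+1}\bigl((r+1)W(r+2)-(s+r)W(r+1)\bigr)>0.\qquad∎$$

## 3. A weighted cross-intersection inequality

In Sections 3 and 4 we assume (E), so $t<\beta\le m$. We also assume that $m$, and hence $\beta$, exceeds a suitable absolute constant.

**Proposition 10.** Let $\mathcal U\subseteq2^{[m]}$ be an upset whose weight $w(\mathcal U)=\sum_{X\in\mathcal U}b_{m-|X|}$ is at least $\frac32B_{m-1}$. Let $\mathcal V_0,\dots,\mathcal V_{t-1}\subseteq2^{[m]}$ satisfy $|X\cap V|\ge j+1$ for all $X\in\mathcal U$ and $V\in\mathcal V_j$. Put $N=\sum_j\binom{t-1}j|\mathcal V_j|$. Then
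$$N<2^{m-2}+2^{m-5}\qquad\text{and}\qquad w(\mathcal U)\le B_m-\Lambda(N).$$

*Proof.* **Step 1: initial segments.** Let $\bar b_j=b_j$ for $j\ge1$ and $\bar b_j=0$ for $j\le0$. This sequence is non-decreasing. For integers $i,x\ge0$ put
$$\Lambda_i(x)=\sum_{S\in\mathcal I_x}\bar b_{m-i-|S|}.$$
Each $\Lambda_i$ is non-decreasing, and $\Lambda_0(x)=\Lambda(x)$ for $x<2^m$.

Apply Katona's theorem to the downset consisting of $\mathcal I_x$ and the members of $\mathcal I_y$ with one new point added. This gives
$$\Lambda_i(x+y)\le\Lambda_i(x)+\Lambda_{i+1}(y)\qquad(0\le y\le x).\tag{6}$$
We also claim that
$$\Lambda_2(x)\le\frac4\beta\Lambda_1(x)\qquad(1\le x\le2^m).\tag{7}$$
For $m/2-2\le j\le m$, Lemma 4 gives $b_{j+1}/b_j\ge\beta j/m-1\ge\beta/3$. So the sets with $|S|\le m/2$ contribute at most $(3/\beta)\Lambda_1(x)$ to $\Lambda_2(x)$. The other sets contribute at most
$$2^mb_{\lfloor m/2\rfloor}\le2^m(3/\beta)^{m/2-1}b_{m-1}\le b_{m-1}/\beta\le\Lambda_1(x)/\beta.$$
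This proves (7).

**Step 2: a sparse member of $\mathcal U$.** Shifting all the families simultaneously, we may assume that $\mathcal U$ is shifted. Put
$$p=\lceil\beta^{0.45}\rceil,\qquad q=\lceil\beta^{0.6}\rceil,\qquad k=\lceil4\beta^{0.4}\rceil.$$
Let $x_1=2$, $x_2=p$, and $x_i=iq$ for $i\ge3$. We claim that $X_0=\{x_1,x_2,\dots\}\cap[m]$ belongs to $\mathcal U$.

Suppose not. Since $\mathcal U$ is a shifted upset, each $X\in\mathcal U$ then has, for some $i\ge1$, at least $i$ points smaller than $x_i$. The sets containing a given $i$-set have total weight $B_{m-i}$. From $\beta_j\ge\beta j/m$ for $j\le m$ we get
$$\frac{B_{m-i}}{B_m}\le\frac{m^i}{\beta^i\,m(m-1)\cdots(m-i+1)}\le\Bigl(\frac e\beta\Bigr)^i.$$
Using $\binom{iq}i\le(eq)^i$, we obtain
$$\frac{w(\mathcal U)}{B_m}\le\frac1\beta+\frac{e^2p^2}{\beta^2}+\sum_{i\ge3}\Bigl(\frac{e^2q}\beta\Bigr)^i=\frac1\beta+O(\beta^{-1.1}).$$
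This contradicts $w(\mathcal U)/B_m\ge3/(2\beta)$.

**Step 3: the complement.** Let $\mathcal D=2^{[m]}\setminus\mathcal U$. It is a downset, it is closed under replacing a point by a larger one, and $[m]\notin\mathcal D$. Put
$$L=\sum_{S\in\mathcal D}\bar b_{m-|S|}=B_m-w(\mathcal U).$$
It suffices to prove
$$\Lambda_0(N)\le L.\tag{8}$$
Indeed, the bound on $N$ then follows from
$$\Lambda(2^{m-2}+2^{m-5})=D(2,m-2)+D(4,m-5)\ge(B_m-2B_{m-1})+(B_{m-1}-4B_{m-2})>L.$$

Let $c_j$ be the number of members of $\mathcal D$ containing $[j]$. If $V\in\mathcal V_j$, then $([m]\setminus V)\cup[j]$ meets $V$ in at most $j$ points, so it lies in $\mathcal D$. Hence $|\mathcal V_j|\le2^jc_j$, and
$$N\le|\mathcal D|+\sum_{j\ge1}\frac{(2t)^j}{j!}c_j.\tag{9}$$
If $c_1=0$, then (8) follows from Katona's theorem. So assume $c_1>0$.

**Step 4: small points are rare in $\mathcal D$.** Since $X_0\in\mathcal U$, each $S\in\mathcal D$ has an index $i$ with $x_i\le m$ and $|S\cap[x_i]|<i$. Call the largest such $i$ the *type* of $S$. Divide $\mathcal D$ into classes according to the type $i$, the set $S\setminus[x_i]$, and the number $|S\cap[x_i]|$.

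Each class of type $i$ is closed under replacing a point of $[x_i]$ by a larger point of $[x_i]$. So, among its members containing $[j]$, the frequency of a point $y$ is non-decreasing for $j<y\le x_i$. This gives the following facts.

* Sets of type 1 miss $\{1,2\}$.
* Sets of type 2 have at most one point in $[p]$, and at most a fraction $2/p$ of them meet $\{1,2\}$.
* Suppose a class of type $i\ge3$ has members containing $[j]$, where $j\ge0$. Then $j<i$. For $1\le u\le x_i-j$, these members have on average at most $u\frac{i-1-j}{iq-j}\le\frac uq$ points in $\{j+1,\dots,j+u\}$.

Let $a$, $d$ and $z$ count the sets $S\in\mathcal D$ with $S\cap[2]=\emptyset$, with $S\cap[2]=\{2\}$, and with $S\cap[p]=\{1\}$, respectively. Then $|\mathcal D|=a+d+c_1$. Use the facts above with $u=1$, with $(j,u)=(1,p-1)$, and with $(j,u)=(0,2)$. They give, respectively,
$$c_{j+1}\le c_j/q\ \ (j\ge1),\qquad z\ge c_1/2,\qquad d\le a/2.$$
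Since $2t/q\le2\beta^{0.4}$, inequality (9) now yields
$$N\le a+d+2z\bigl(1+2te^{2t/q}\bigr)\le a+d+2^kz.\tag{10}$$

**Step 5: proof of (8).** The family $\mathcal Z=\{S\subseteq[m]\setminus[p]:S+1\in\mathcal D\}$ is a downset of size $z$. For $S\in\mathcal Z$, the set $S$ and all the sets $S+y$ with $y\in[p]$ lie in $\mathcal D$. In particular $d\ge z$.

Split $\mathcal D$ according to the intersection with $[2]$, or with $[p]$, and apply Katona's theorem to each part. We get
$$L\ge\Lambda_0(a)+\Lambda_1(d)+\Lambda_1(z),\qquad L\ge\Lambda_0(z)+p\Lambda_1(z).\tag{11}$$
For large $\beta$ we have
$$2(k+2)\le p,\qquad 8(k+1)\le\beta,\qquad(1+4/\beta)^{k+2}\le2.$$
As $z\le2^{m-p}$, also $2^{k+2}z\le2^m$. Repeated doubling with (6) and (7) therefore gives
$$\Lambda_1(2^{k+2}z)\le2\Lambda_1(z).\tag{12}$$

*Case 1: $d+2^kz\le a$.* Starting from $d$, add $z,z,2z,\dots,2^{k-1}z$ in turn. Each summand is at most the current total. By (6), (7) and (12),
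$$\Lambda_1(d+2^kz)\le\Lambda_1(d)+(k+1)\Lambda_2(2^kz)\le\Lambda_1(d)+\Lambda_1(z).$$
By (10), (6) and (11), it follows that $\Lambda_0(N)\le\Lambda_0(a)+\Lambda_1(d+2^kz)\le L$.

*Case 2: $d+2^kz>a$.* Since $a\ge2d$, we get $d<2^kz$ and $a<2^{k+1}z$. So $N\le2^{k+2}z$ by (10). By (6), (12) and (11),
$$\Lambda_0(N)\le\Lambda_0(z)+\sum_{i=0}^{k+1}\Lambda_1(2^iz)\le\Lambda_0(z)+2(k+2)\Lambda_1(z)\le L.\qquad∎$$

## 4. Proof of Theorem 1

**Lemma 11.** Let $\mathcal A$ be $t$-intersecting, with $|\mathcal A|>|\mathcal F|$ and $|\mathcal A[T]|\ge\frac32B_{m-1}$. Then (2) holds for some $N<2^{m-3}$. In particular, $\gamma(\mathcal A)\le tB_{m-2}$.

*Proof.* We may assume that $T=T_0$. By Lemma 7, we may also assume that $\mathcal A$ is $[m]$-compressed.

Let $\mathcal U\subseteq2^{[m]}$ be the upset generated by the sets $\sigma(P)\cap[m]$ with $P\in\mathcal A[T]$. Let $\mathcal V_j$ consist of all subsets of $[m]$ that meet every member of $\mathcal U$ in at least $j+1$ points. Since $|\mathcal A[T]|\le w(\mathcal U)$, Proposition 10 applies. It gives the first inequality in (2), with
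$$N=\sum_j\binom{t-1}j|\mathcal V_j|<2^{m-2}+2^{m-5}.$$

For $a\in T$, the family
$$\mathcal K_a=\{J\cup S:\ J\subseteq T-a,\ S\subseteq[m],\ [m]\setminus S\in\mathcal V_{|J|}\}$$
is a downset of size $N$. If $Q\in\mathcal A$ and $a\notin\sigma(Q)$, then Lemma 6 shows that $[n]\setminus\sigma(Q)=K+a$ for some $K\in\mathcal K_a$. By Katona's theorem with $f(i)=-b_{i+1}$, the number of such $Q$ is at most
$$\sum_{K\in\mathcal K_a}b_{|K|+1}\le\Gamma(N).$$
Summing over $a\in T$ gives the second inequality in (2).

Thus $h(N)\ge|\mathcal A|>|\mathcal F|$, and Lemma 8(c) forces $N<2^{m-3}$. Finally, $\Gamma(2^{m-3})=D(1,m-3)\le B_{m-2}$. ∎

It remains to show that $|\mathcal A|>|\mathcal F|$ implies $\Delta(\mathcal A)\ge\frac32B_{m-1}$. We follow $\Delta$ through the compressions, in the spirit of [8, 15].

**Lemma 12.** If $\mathcal G\subseteq2^{[n]}$ is a shifted $t$-intersecting upset and $|\Pi(\mathcal G)|>|\mathcal F|$, then $\Delta(\Pi(\mathcal G))\ge\frac32B_{m-1}$.

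*Proof.* Let $2\le s\le t+1$ and $v=s+m-2$, and use the weights of Section 2.4 with $c=1$. We first bound the weight of an $s$-intersecting family on $[v]$. Take one of maximum weight that is a shifted upset, and define $\ell$ and $W$ for it.

If $\ell=s+2r+2$ with $r\ge1$, then $r\le m/2-2$, and Lemma 4 gives
$$(r+1)\Bigl(\frac{W(r+2)}{W(r+1)}-1\Bigr)\ge(r+1)(\beta_{m-r-2}-2).$$
The right side is at least $2(\beta-5)$ for $r=1$, and at least $3(\beta/2-2)$ for $r\ge2$. Both exceed $\beta$, and $\beta>s-1$. So the inequality in Lemma 9(ii) holds. By Lemma 9 and maximality, $\ell\le s+2$.

If the family contains an $s$-set, its weight is at most $D(1,m-2)$. Otherwise all its members have at least $s+1$ points in $[s+2]$, and its weight is at most
$$D(1,m-4)+(s+2)D(2,m-4)=D(1,m-2)+(s-\rho)D(2,m-4).$$
Here $\rho=D(3,m-4)/D(2,m-4)\ge\beta_{m-1}-1\ge\beta-\frac74>t-1$. So in both cases the weight is at most
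$$D(1,m-2)+\max\{0,s-t+1\}\,B_{m-2}.\tag{13}$$

Now return to $\mathcal G$. For $1\le i\le t$ put
$$\mathcal G_i=\{G\setminus[i]:G\in\mathcal G,\ G\cap[i]=[i-1]\}.$$
Two members of $\mathcal G$ that miss $i$ share at least $t+1$ points. Otherwise, replacing a common point larger than $i$ by $i$ in one of them would violate $t$-intersection. Hence $\mathcal G_i$ is $s$-intersecting for $s=t-i+2$, on a ground set of $s+m-2$ points.

The weight of $\mathcal G_i$ counts the partitions in $\Pi(\mathcal G)$ whose first non-singleton point is $i$. Summing (13) gives
$$|\Pi(\mathcal G)\setminus\mathcal S_{[t]}|\le tD(1,m-2)+3B_{m-2}.$$
Since $|\mathcal F|=tD(1,m-2)+2B_{m-1}-B_{m-2}$, we obtain $\Delta(\Pi(\mathcal G))\ge2B_{m-1}-4B_{m-2}\ge\frac32B_{m-1}$. ∎

**Lemma 13.** If $\mathcal G\subseteq2^{[n]}$ is a $t$-intersecting upset, then $\Delta(\Pi(C_{ij}\mathcal G))\le\Delta(\Pi(\mathcal G))+B_{m-1}$.

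*Proof.* The number of members in $\mathcal S_T$ can increase only if $i\in T$ and $j\notin T$. In that case put $T'=T-i+j$. Let $\mathcal X$ and $\mathcal X'$ consist of the sets $X\subseteq[n]\setminus(T+j)$ with $T\cup X\in\mathcal G$ and $T'\cup X\in\mathcal G$, respectively. Give $X$ the weight $b_{m-|X|}$, and write $w$ for total weight. Comparing with the old counts for $T$ and $T'$ gives
$$|\Pi(C_{ij}\mathcal G)[T]|\le\Delta(\Pi(\mathcal G))+\min\{w(\mathcal X),w(\mathcal X')\}.$$
The upsets $\mathcal X$ and $\mathcal X'$ are cross-intersecting on $m-1$ points, so one of them has at most $2^{m-2}$ members. Its complement is a downset with at least $2^{m-2}$ members. By Katona's theorem, that upset has weight at most
$$\Lambda(2^{m-1})-\Lambda(2^{m-2})=D(1,m-2)\le B_{m-1}.\qquad∎$$

**Proof of Theorem 1.** Call a $t$-intersecting family *good* if it is larger than $\mathcal F$ and has diversity at most $tB_{m-2}$. A good family satisfies
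$$\Delta>|\mathcal F|-tB_{m-2}\ge(t+2)(B_{m-1}-2B_{m-2})\ge\tfrac52B_{m-1}.\tag{14}$$
Conversely, by Lemma 11, a $t$-intersecting family larger than $\mathcal F$ with $\Delta\ge\frac32B_{m-1}$ is good.

Let $|\mathcal A|>|\mathcal F|$. Split repeatedly to obtain a compressed family $\mathcal A'$. By Lemma 6, the upset $\mathcal G$ generated by $\{\sigma(P):P\in\mathcal A'\}$ is $t$-intersecting, and $\mathcal A'\subseteq\Pi(\mathcal G)$. Shift $\mathcal G$ repeatedly to obtain a shifted upset $\mathcal G^*$. All the corresponding families of partitions are larger than $\mathcal F$.

By Lemma 12, $\Pi(\mathcal G^*)$ is good. Undo the shifts one at a time. By (14) and Lemma 13, each preceding family has $\Delta\ge\frac32B_{m-1}$ and is therefore good. So $\Pi(\mathcal G)$ is good. Diversity does not increase on passing to a subfamily, so $\mathcal A'$ is good. Undoing the splittings in the same way, with Lemma 7 in place of Lemma 13, shows that $\mathcal A$ is good. Now (14) and Lemma 11 give (a).

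In (b), the lower bound is Lemma 8(a). For the upper bound, note that $N=2^{m-2}$ is admissible, so we may assume $|\mathcal A|>|\mathcal F|$. Then (a) gives an $N$ with $g\le\gamma(\mathcal A)\le t\Gamma(N)$ and $|\mathcal A|\le h(N)$. ∎

**Proof of Corollary 2.** The function $\Gamma$ is strictly increasing for $N\ge1$, and $\Gamma(2^k)=D(1,k)=B_{k+1}-B_k$. So (i) follows from Theorem 1(b) and Lemma 8(b).

In (ii) the admissible values are $3\le N\le2^{m-2}$. We have $h(3)=B_m-b_m-2b_{m-1}+2t$ and $h(4)-h(3)=t-b_{m-2}<0$. Apply Lemma 8(b) with $k=2$. ∎

## 5. Proof of Theorem 3

Now $m\ge5$ is arbitrary. Assume (E) in Steps 1–5. Call a largest non-trivial $t$-intersecting family *extremal*. Such a family has size at least $|\mathcal H|>2B_{m-1}$. Write $\overline{xy}=[n]\setminus\{x,y\}$, and let $Q_{xy}$ be the partition whose only non-singleton block is $\{x,y\}$.

**Step 1. If $\mathcal A$ is extremal and not compressed, some splitting changes it and keeps it extremal.**

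Suppose instead that every splitting that changes $\mathcal A$ puts it inside a star. Say $\mathrm{Sp}_{ij}(\mathcal A)\subseteq\mathcal S_T$, and put $Y=[n]\setminus T$. By Lemma 7, $\{i,j\}$ meets $T$ and $|\mathcal A[T]|>B_{m-1}$.

Suppose $\mathrm{Sp}_{xy}$ changes $\mathcal A$ for some $x,y\in Y$. Then the result lies in a star $\mathcal S_{T'}$. Lemma 7 gives $T'\ne T$ and $|\mathcal A[T]|\le|\mathcal S_T\cap\mathcal S_{T'}|\le B_{m-1}$, a contradiction. So $\mathcal A$ is $Y$-compressed.

Splitting a member of $\mathcal A[T]$ repeatedly shows that $\mathcal A$ contains the partition into singletons. Take $P\in\mathcal A\setminus\mathcal S_T$; it has the form described in the proof of Lemma 7. Splitting off the points of $Y\setminus\{i,j\}$ shows that $Q_{ij}\in\mathcal A$. But then $\mathrm{Sp}_{ij}$ does not move $Q_{ij}$, and $Q_{ij}\notin\mathcal S_T$. This is a contradiction.

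So every extremal family leads, through extremal families, to a compressed one. By Lemma 6 and maximality, the latter equals $\Pi(\mathcal G)$ for a $t$-intersecting upset $\mathcal G$. Call a $t$-intersecting upset $\mathcal G$ *optimal* if $\Pi(\mathcal G)$ is extremal. By non-triviality, all members of an optimal upset have size at least $t+1$.

**Step 2. Every shift of an optimal upset is optimal.**

Suppose $\Pi(C_{ij}\mathcal G)\subseteq\mathcal S_T$. Then all members of $C_{ij}\mathcal G$ of size at most $n-2$ contain $T$. Some $(n-2)$-set in $\mathcal G$ does not contain $T$, and it must be moved. Hence $i\in T$ and $j\notin T$, and for some $x\notin T+j$ we have $\overline{ix}\in\mathcal G$ and $\overline{jx}\notin\mathcal G$.

All members of $\mathcal G$ of size at most $n-2$ contain $T-i$. By non-triviality, some $\overline{jy}$ lies in $\mathcal G$. It is not moved, so $y\notin T$, and clearly $y\ne x$. Also $\overline{iy}\notin\mathcal G$, since this set would not be moved.

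By maximality, neither $\overline{jx}$ nor $\overline{iy}$ can be added to $\mathcal G$. So $\mathcal G$ has a $(t+1)$-set containing $j,x$ and a $(t+1)$-set containing $i,y$. These must be $T-i+j+x$ and $T+y$, which share only $t-1$ points. This is a contradiction.

**Step 3. If $\mathcal G$ is optimal and shifted, then $\Pi(\mathcal G)$ is a copy of $\mathcal H$ or $\mathcal F$.**

Non-triviality and shiftedness give $\overline{xn}\in\mathcal G$ for all $t\le x<n$. These sets have only $t-1$ common points. Use Section 2.4 with $c=0$, $s=t$ and $v=n$. We have $\ell\ge t+1$ and $\mathcal E_{t-1}=\emptyset$. Also $\mathcal E_{\ell-1}=\emptyset$, since $[n]-\ell\in\mathcal G$.

Suppose $\mathcal E_t=\emptyset$. Then Lemmas 5 and 9 give a $t$-intersecting family $\mathcal G'$ of larger weight. In the notation of Lemma 9, each deleted set has $d^*\ge t+1$, so $d\le\ell-3$, and the set misses at least two points of $[\ell-1]$. Thus no $\overline{xn}$ is deleted, and $\Pi(\mathcal G')$ is non-trivial. This contradicts optimality.

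So $\mathcal E_t\ne\emptyset$. Then $\ell\ge t+2$, and by shiftedness $[t]+x\in\mathcal G$ for every $x$ in $U=\{t+1,\dots,\ell\}$. Hence each member of $\mathcal G$ either contains $[t]$ and meets $U$, or contains $U$ and misses exactly one point of $[t]$. Non-triviality forces $\ell<n$.

By maximality, $\Pi(\mathcal G)$ is a copy of $\mathcal L_{2^k}$, where $k=n-\ell$ and $1\le k\le m-2$. Lemma 8(b) gives $k\in\{1,m-2\}$.

**Step 4. Undoing the shifts.**

Call a $(t+1)$-set $G$ *full* in $\mathcal A$ if $\Pi(\{G\})\subseteq\mathcal A$. In that case $|\sigma(P)\cap G|\ge t$ for all $P\in\mathcal A$. Indeed, since $m-1\ge4$, the complement of $G$ can be made into one non-singleton block or into two, and $P$ shares a non-singleton block with at most one of these two partitions.

For an extremal family $\mathcal A$ this gives two criteria.

* If all $(t+1)$-subsets of a $(t+2)$-set are full, then every member has at least $t+1$ singletons in that set. So $\mathcal A$ is a copy of $\mathcal F$.
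* Suppose $z\notin T$ and $T+x$ is full for every $x\notin T+z$. Then the members outside $\mathcal S_T$ have the form $Q_{az}$ with $a\in T$. At least one occurs, so every member of $\mathcal A[T]$ has a singleton outside $T+z$. So $\mathcal A$ is a copy of $\mathcal H$.

A $t$-intersecting family of $(t+1)$-sets either has $t$ common points or lies inside a $(t+2)$-set. Shifts preserve each of these properties. The $m-1$ full sets of $\mathcal H$ have only the first property, and the $t+2$ full sets of $\mathcal F$ have only the second. So, by Steps 2 and 3, the $(t+1)$-sets of any optimal upset satisfy one of the two criteria. Every compressed extremal family is therefore a copy of $\mathcal H$ or $\mathcal F$.

**Step 5. Undoing the splittings.**

Let $\mathcal A$ be extremal, and suppose $\mathcal A'=\mathrm{Sp}_{ij}(\mathcal A)$ is a copy of $\mathcal H$ or $\mathcal F$. For $R\in\mathcal A'$, let $\hat R\in\mathcal A$ be its preimage. Either $\hat R=R$, or $\hat R$ arises from $R$ by merging the singleton $\{i\}$ into the block of $j$.

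By the criteria of Step 4, it suffices to show that $\hat R=R$ whenever $G=\sigma(R)$ is full in $\mathcal A'$. Suppose not, so that $i\in G$.

First suppose that $i$ lies in a second full set $G'$ of $\mathcal A'$. Let $R'$ have singleton set $G'$ and one further block, and put $V=G\cap G'$, a $t$-set. The restrictions of $\hat R$ and $\hat R'$ to $[n]\setminus V$ equal those of $R$ and $R'$, and these have no common block. So all common blocks of $\hat R$ and $\hat R'$ lie inside $V$. But $\hat R$ has at most $t-1$ blocks inside $V$, a contradiction.

In the only remaining case, $\mathcal A'$ is a copy of $\mathcal H$, with $T,z$ as in Step 4, and $G=T+i$. Take $a=j$ if $j\in T$, and any $a\in T$ otherwise. All singletons of $\hat R$ lie in $T$, so $\hat R$ and $\hat Q_{az}$ share at most $t-1$ singletons.

A non-singleton block of $\hat Q_{az}$ either contains $\{a,z\}$, or equals $\{i,j\}$ with $j\notin T$. In $\hat R$, the points $a$ and $z$ lie in different blocks, and if $j\notin T$ then the block of $j$ has at least three points. So there is no further common block, again a contradiction.

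Together with Step 1, this proves the first assertion of Theorem 3.

**Step 6. The threshold.**

Inequality (3) says that $|\mathcal H|>|\mathcal F|$. If it fails, then $\mathcal F$ violates the Ku–Wong conclusion. Indeed, $\mathcal F$ is at least as large as $\mathcal H$, and it is not a copy of $\mathcal H$ because its diversity is larger.

If (3) holds, then $t\le B_{m-1}$. Otherwise
$$|\mathcal F|-t\ge t(B_{m-1}-B_{m-2}-1)\ge mB_{m-1}\ge B_m>|\mathcal H|-t.$$
Hence $|\mathcal F|<|\mathcal H|\le B_m$. So (E) holds, and the extremal families are exactly the copies of $\mathcal H$. ∎

Finally, (3) holds when $\beta_m\ge t+3$, and by Lemma 5 it fails when $\beta_m\le t$. Since $\beta_m\sim m/\ln m$, this gives $n_0(t)\sim t\ln t$. It also reduces the calculation of each $n_0(t)$ to finitely many instances of (3).
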